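**Comment on the $L^{3/2}$ Law for Ising Spin Glasses in a Magnetic Field**

Claude

*Autonomous unpublished manuscript*

Houdayer and Martin [1] follow the ground state of the $3d$ Edwards-Anderson (EA) spin glass as a uniform field $B$ varies, and measure the rate $r$ of the jumps that reverse a fraction $x$ of the spins. From its decay with the size $L$ they conclude that there is no Almeida-Thouless (AT) line. Marinari, Parisi and Zuliani [2] object that Replica Symmetry Breaking (RSB) gives $r\simeq L^{3/2}$ only for $x<(1-q_{min})/2$, and that the minimal overlap $q_{min}$ is already large in small fields. Both arguments borrow from mean-field theory a link between $r$ and the overlap distribution.

Here we prove this link for the short range model itself, in every dimension $d\ge2$ and in any nonzero field. The rate never exceeds order $L^{d/2}$. It reaches this order exactly at those $B$ and $x$ where the low temperature overlap distribution has weight. This happens for some $x$ if and only if there are system-size excitations of finite energy. We do not decide which alternative holds in $3d$.

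Later simulations have argued both for [3] and against [4] a $3d$ transition. The AT line is now a theorem for the Sherrington-Kirkpatrick (SK) model [5], and local RSB has been obtained for the EA model as $d\to\infty$ [6]. The work closest to ours is by Le Doussal, Müller and Wiese [7]. Their replica computation gives, in the notation below, $r=(2s/\pi)^{1/2}\rho$ for the SK model. They interpret it by a two-level argument, in which a cluster of $s$ spins carries a magnetization of order $\sqrt s$ independent of its energy. This scaling, and the holes in the reversed clusters, were observed in $2d$ in [8]. On a lattice in a uniform field it is the point that needs proof, since the cluster is selected by a condition involving its own magnetization. We know of no earlier rigorous estimate of this kind.

We take $N=L^d$ spins with periodic boundary conditions, $L\ge3$, and
$$H(\sigma)=-\sum_eJ_e\sigma_e-BM(\sigma),\qquad M(\sigma)=\sum_i\sigma_i .$$
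Here $\sigma_e$ is the product of the two spins of the bond $e$, and the $J_e$ are independent standard Gaussians. We fix $I=[B_1,B_2]$ with $B_1>0$. The positive constants $c,C$ depend only on $d$ and $I$.

A site is *weak* if all its couplings are smaller than $B_1/4d$ in modulus. Turning a weak spin up lowers the energy by more than $B_1$, so it is up in every ground state. A ground state with $M=0$ is degenerate with its reverse. This requires the absence of weak sites, which is exponentially unlikely, and we count only configurations with $M>0$ in the following definitions.

Let $r(B,s)\,dB$ be the mean number of ground state jumps in $dB$ that reverse exactly $s\ge1$ spins. Let $P_T(B,s)$ be the disorder averaged probability that two equilibrium replicas at temperature $T$ differ on $s$ sites, so that their overlap is $q=1-2s/N$. We shall see that
$$\rho(B,s)=\lim_{T\to0}P_T(B,s)/T$$
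exists. For a region $W$ of the $(B,s/N)$ plane, let $R_L(W)$ and $P_L(W)$ be $r$ and $\rho$ summed over $s$ and integrated over $B$ in $W$.

**Theorem 1.** *For all $L$, $s$ and $B\in I$,*
$$r(B,s)\ \ge\ c\sqrt s\,\rho(B,s)-CNe^{-cs}.\tag{1}$$
*Moreover*
$$\sum_s s\,\rho(B,s)\le CN,\qquad \int_I dB\sum_s\sqrt s\;r(B,s)\le CN.\tag{2}$$

**Theorem 2.** *Fix $x>0$. Uniformly in measurable $W\subset I\times[x,1]$,*
$$c\sqrt x\,P_L(W)-o(1)\ \le\ L^{-d/2}R_L(W)\ \le\ P_L(W)^{1/2}\ \le\ C/\sqrt x,\tag{3}$$
*where $o(1)$ is exponentially small in $N$.*

This gives the threshold used in [2]. Call $(B,x)$ *occupied* if $\limsup_LP_L(W)>0$ for each of its neighborhoods $W$. Define $(1-q_{min}(B))/2$ as the largest occupied $x>0$, or as zero if there is none. By (3) and compactness, the mean number of jumps with $s\ge xN$ behaves as follows.

- If $x<(1-q_{min}(B))/2$, it is of order $L^{d/2}$ in every field interval around $B$. This holds along a sequence of sizes, and for all large sizes if the measures $P_L$ converge.
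- If $x>(1-q_{min}(B))/2$, it is $o(L^{d/2})$ in a small enough interval around $B$.

Finally, let $E_x(B)$ be the least excitation energy of a configuration that differs from the ground state on at least $xN$ sites.

**Theorem 3.** *Along any sequence $L\to\infty$ the following are equivalent.*

*(a) For some $x>0$, $\ \liminf L^{-d/2}R_L(I\times[x,1])>0$.*

*(b) For some $x>0$ and $E<\infty$, $\ \liminf\int_I\mathrm{Prob}(E_x(B)\le E)\,dB>0$.*

In our approach both $r$ and $\rho$ are written in terms of one measure. For an ordered pair $\sigma\ne\tau$ with positive magnetizations, let $S$ be the set where they differ and $\partial S$ the set of bonds leaving $S$. Put $\Delta M=M(\tau)-M(\sigma)$. With $\gamma$ the Gaussian density of the couplings, define a measure on triples $(J,\sigma,\tau)$ by
$$d\mu=\gamma(J)\,\delta\big(H(\tau)-H(\sigma)\big)\,\mathbf 1\{\sigma,\tau\text{ are ground states}\}\,dJ .$$
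We write $\mu_S$ and $\mu_s$ for its restrictions to a given $S$ and to $|S|=s$.

We can integrate the $\delta$ function over any one coupling in $\partial S$, using the critical value of a bond as in [9]. Fix all couplings except $J_e$. The best configurations with $\sigma_e=+1$ and with $\sigma_e=-1$ do not depend on $J_e$. They are almost surely unique when their magnetizations are positive, and they cross at a single value $J_e^c$. Their energy difference has slope $\pm2$, and the pair can be ordered in two ways. Hence, for any event $\mathcal A$ symmetric in $\sigma$ and $\tau$,
$$\mu(e\in\partial S,\ \mathcal A)=\overline{\varphi(J^c_e)\,\mathbf 1\{\text{the crossing pair has }M>0\text{ and realizes }\mathcal A\}},\tag{4}$$
where $\varphi\le1$ is the standard normal density and the bar averages over the other couplings. In particular
$$\mu(|\partial S|)\le dN.\tag{5}$$

It also follows that, $\mu$-almost everywhere, there is no third ground state. Therefore $S$ is connected. Otherwise the energy changes of its components, which are nonnegative and add up to zero, would all vanish and give a third ground state.

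The difference $H(\tau)-H(\sigma)$ is linear in $B$ with slope $-\Delta M$. Changing variable in the $\delta$ function gives
$$r(B,s)=\tfrac12\mu_s(|\Delta M|),\qquad \tfrac12\int_IdB\,\mu(\Delta M^2)\le N.\tag{6}$$
The second relation holds because $M$ increases with $B$, so that its steps add up to at most $N$.

To compute $P_T$, slice coupling space by $H(\tau)-H(\sigma)=Tu$. The product of the two Gibbs weights is at most $e^{-|u|}$. As $T\to0$ it tends to $e^{-u}/(1+e^{-u})^2$ if $\sigma,\tau$ are the ground states at $u=0$, and to zero otherwise. This function has integral one, so dominated convergence gives
$$\rho(B,s)=\mu_s(1).\tag{7}$$

Equations (6) and (7) are an exact form of the two-level argument of [7]. To prove (1) we must show that $|\Delta M|$ is at least of order $\sqrt s$ on average under $\mu_s$. We shall find many holes in $S$, turn them into rigid clusters, and use the fact that a spin next to such a cluster feels a random field of either sign. By (5), both (1) and the first bound in (2) are trivial for bounded $L$, so we take $L$ large.

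We first find the holes. Let $Q_R(z)$ be the ball of radius $R$ around $z$ in the lattice distance. Choose $R_0$ such that
$$\sqrt R\,|\partial Q_R|+B_2<B_1(|Q_R|-1)\qquad\text{for all }R\ge R_0 .\tag{8}$$
Call $z$ a *seed* if all sites of $Q_{R_0}(z)$ are weak and if, for $R_0\le R\le R_1$, all couplings touching $Q_R(z)$ have modulus at most $\sqrt R$. On the infinite lattice this event has positive probability even for $R_1=\infty$, since $\sum_RR^{d-1}e^{-R/2}<\infty$. By ergodicity, a cube of side $\ell$ contains such a seed with probability tending to one as $\ell\to\infty$.

Cut the torus into a grid of rectangular blocks with sides between $\ell$ and $2\ell$, where $\ell\ge R_0$, and set $R_1=2d\ell$. A block is *good* if it contains a seed. Its probability of being bad is at most some $\epsilon$, which tends to zero as $\ell\to\infty$. Color the blocks so that two blocks of the same color are more than $2R_1+2$ apart. This needs only $k$ colors, with $k$ depending on $d$ alone. Blocks of one color are good independently, and each coupling affects at most $k$ blocks.

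The set $S$ meets a connected family of $n\ge s/(2\ell)^d$ blocks. Call the triple *regular* if at least half of them are good. If it is not regular and $e\in\partial S$, then at least $n/2k-1$ blocks of the family are bad, have the same color, and are unaffected by $J_e$. There are at most $K^n$ ways to choose the family, which touches $e$, together with this subfamily, where $K$ depends only on $d$. We fix $\ell$ so large that $K\epsilon^{1/2k}\le1/2$. Using (4) and summing over $n$ and $e$, we get
$$\mu_s(\text{not regular})\le CNe^{-cs}.\tag{9}$$

A seed is not in $S$, so every good block met by $S$ contains a bond of $\partial S$. Hence
$$|\partial S|\ge cs\quad\text{for regular triples.}\tag{10}$$
With (5) and (9), this proves the first bound in (2). The second bound in (2) and the upper bounds in (3) follow from it, from (6) and (7), and from the Cauchy-Schwarz inequality.

We next make the holes rigid, by a local modification in the spirit of Kesten's pattern theorem [10]. Let $Q$ be a ball, and let $v\notin Q$ be a neighbor of $u\in Q$. Let $\mathcal G(Q,u,v)$ be the event
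$$J_e\ge B|Q|\ \text{ for all bonds inside }Q,\qquad\sum_{e\in\partial Q}\big|J_e+B\,\mathbf 1\{e=uv\}\big|<B(|Q|-1).$$
On this event every ground state is up on $Q$. Indeed, setting all of $Q$ up costs less than $2B|Q|$ on $\partial Q$. It gains $2B|Q|$ from the field if $Q$ was entirely down, and at least as much from a repaired internal bond if $Q$ contained both signs.

From now on $S$ is fixed. Let $b$ be a block met by $S$ with $\mu_S(b\text{ good})>0$. Choose $z\in b$ such that
$$\mu_S(z\text{ is a seed})\ge(2\ell)^{-d}\mu_S(b\text{ good}).$$
Let $Q=Q_R(z)$ be the largest ball around $z$ that is disjoint from $S$. Then $R_0\le R<R_1$, and some $v\in S$ is a neighbor of some $u\in Q$. These choices depend only on $S$, $b$ and $B$, not on the sample. Put $\mathcal G_b=\mathcal G(Q,u,v)$. We claim that
$$\mu_S(\mathcal G_b)\ge c\,\mu_S(b\text{ good}).\tag{11}$$

Consider the triples for which $z$ is a seed and the down spins of $\sigma$ in $Q$, which are also those of $\tau$, form a given set $A$. Change the sign of the couplings in $\partial A$, and then add $a=B|Q|+\sqrt R$ to every coupling inside $Q$. Let $H'$ be the new Hamiltonian, and let $\eta^A$ be the configuration $\eta$ reversed on $A$. Then
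$$H'(\eta^A)-H(\eta)=2B\sum_{i\in A}\eta_i-a\sum_{e\subset Q}(\eta^A)_e .$$
The right side takes its minimum at both $\eta=\sigma$ and $\eta=\tau$. So $\sigma^A$ and $\tau^A$ are ground states of $H'$. They have positive magnetizations, and they differ on the same set $S$.

By (8), the new couplings belong to $\mathcal G_b$. The map is one-to-one and preserves both $dJ$ and the argument of the $\delta$ function. It changes $\gamma$ by a bounded factor, because the shifted couplings are bounded. There are at most $2^{|Q|}\le C$ sets $A$, and (11) follows.

We can now exhibit the random field. On $\mathcal G_b$ define a map $F_b$ as follows: change the sign of all couplings at $v$, subtract $2B$ from $J_{uv}$, and reverse the spin $v$ in both $\sigma$ and $\tau$. Thus $J_{uv}+B$ changes sign, and $F_b$ is an involution of $\mathcal G_b$. If $\eta_u=+1$, the terms of $H(\eta)$ that contain $v$ are
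$$-\eta_v\Big(B+J_{uv}+\sum_{j\ne u}J_{vj}\eta_j\Big),$$
and they are unchanged when $\eta_v$ is reversed along with the couplings.

The spin $u$ is up in all ground states, both before and after the map. The ground states therefore correspond exactly. Their magnetizations stay positive, because their reverses are not ground states. The map preserves $S$, $dJ$ and the argument of the $\delta$ function, and it multiplies $\gamma$ by
$$e^{-2B(J_{uv}+B)}\in[1/C,\,C].\tag{12}$$
On the other hand, it changes the sign of the term $v$ in $\Delta M=2\sum_{i\in S}\tau_i$.

Keep only the blocks of the color for which $\sum_b\mu_S(b\text{ good})$ is largest. Let $G$ be the set of those for which $\mathcal G_b$ holds. By (11) and the definition of regularity,
$$\mu_S(|G|)\ge cs\,\mu_S(\text{regular}).\tag{13}$$

The maps $F_b$ of these blocks act on disjoint couplings and spins, so they commute and leave $G$ unchanged. Condition $\mu_S$ on an orbit of the maps $F_b$, $b\in G$. The $2^{|G|}$ points of the orbit are labeled by the spins $\tau_v$, one for each block. By (12) these spins are independent, and each takes either value with probability at least $c$.

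Let $X$ be the difference of two independent copies of $\Delta M$ on the orbit. It is a sum of $|G|$ independent bounded symmetric variables, with $\langle X^2\rangle\ge c|G|$ and $\langle X^4\rangle\le C|G|^2$. For $G$ nonempty, Hölder's inequality and $|G|\le s$ give
$$2\langle|\Delta M|\rangle\ \ge\ \langle|X|\rangle\ \ge\ \frac{\langle X^2\rangle^{3/2}}{\langle X^4\rangle^{1/2}}\ \ge\ c\sqrt{|G|}\ \ge\ \frac{c\,|G|}{\sqrt s}.$$
With (13) we obtain $\mu_S(|\Delta M|)\ge c\sqrt s\,\mu_S(\text{regular})$. Summing over $S$ and using (6), (7) and (9) proves (1). Summing (1) over $W$ gives the lower bound in (3). This completes Theorems 1 and 2.

We turn to Theorem 3. We have $\varphi(t)\le\int_{t-1}^{t+1}\varphi$ for every $t$. When $|J_e-J^c_e|\le1$, one member of the crossing pair is the ground state and the other lies at most $2$ above it. So (4) gives
$$\mu(e\in\partial S,\ s\ge xN)\le\mathrm{Prob}(E_x\le2).$$
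Summing over $e$ and using (9) and (10),
$$\mathrm{Prob}(E_x\le2)\ge cx\sum_{s\ge xN}\rho(B,s)-o(1).$$
Together with (3), this shows that (a) implies (b).

Conversely, (b) gives a $p>0$ and a set of fields, of measure bounded below, on which $\mathrm{Prob}(E_x\le E)\ge p$. Fix such a field. From here on, constants may also depend on $x$, $E$ and $p$. Let $\sigma$ be the ground state, let $\tau$ realize $E_x\le E$, and let $S$ be the set where they differ.

The set $S$ contains at most $E/B_1$ weak sites, since otherwise turning them up in $\tau$ would beat $\sigma$. For a given set of at least $xN$ sites, this has probability at most $e^{-cN}$. For small $\kappa$, fewer than $e^{cN/2}$ sets have $|\partial S|<\kappa N$. Hence $|\partial S|\ge\kappa N$ except with probability $o(1)$.

Let $\xi$ be an independent copy of $J$. Let $H_t$ be the Hamiltonian with couplings $J\cos t+\xi\sin t$, and take $t=N^{-1/2}$. These couplings have the same law as $J$, so $g=H_t(\sigma)-\min H_t\ge0$ has mean
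$$\overline g=(1-\cos t)\,\overline{\textstyle\sum_eJ_e\sigma_e}\le d/2 .$$
Put $w_e=\tau_e-\sigma_e$ and $\hat w=w/|w|$, where $|w|=2|\partial S|^{1/2}$. With probability at least $p/2$ we have, at the same time,
$$E_x\le E,\qquad|\partial S|\ge\kappa N,\qquad g\le C,\qquad|\xi\cdot\hat w|\le C,\qquad\sum_e|J_e|\le CN .$$
On this event $H_t(\tau)-H_t(\sigma)\le C$.

Now replace $\xi$ by $\xi+\lambda\hat w$. Relative to $\sigma$, the energy of $\tau$ falls by at least $\lambda\sqrt\kappa$. The energy of a configuration within distance $\alpha N$ of $\sigma$ falls by at most $2\lambda\sqrt{2d\alpha}$, which equals $\lambda\sqrt\kappa/2$ for $\alpha=\kappa/32d$. For a large constant $\lambda$, therefore, $\tau$ beats all these configurations. At fixed $J$ the replacement is a translation, and it changes the density of $\xi$ by a bounded factor. Thus the mean distance between the ground states of $H_0$ and $H_t$ is at least $cN$.

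This distance is at most the total size of the jumps along the path. Except with exponentially small probability some site stays weak throughout, so that all ground states have $M>0$. At each time the couplings and their velocity are independent standard Gaussian vectors. By Rice's formula [11], jumps of size $s$ then occur at rate
$$\sqrt{2/\pi}\;\mu_s(|\partial S|^{1/2})\le\sqrt{2ds}\,\rho(B,s).$$
It follows that $\sum_s(s/N)^{3/2}\rho(B,s)\ge c$ for large $L$. By (2), the sizes $s<x'N$ contribute at most $C\sqrt{x'}$ to this sum. For small $x'$ we therefore have $\sum_{s\ge x'N}\rho(B,s)\ge c/2$. Integrating over the fields and applying (3) gives (a), and Theorem 3 is proved.

These results show how the data of [1] should be read. If $P_L(W)$ is of order $L^{-\theta}$, then (3) places the rate between $L^{(d/2)-\theta}$ and $L^{(d-\theta)/2}$, up to constants. A rate that tends to zero therefore does exclude RSB in the window $W$, as assumed in [1]. It excludes nothing at smaller $x$, as stressed in [2]. By Theorem 3, finite energy system-size excitations are absent exactly when $L^{-d/2}R_L$ tends to zero for every $x>0$.

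The curves of [1] for $x=0.15$ collect the sizes $0.1\le s/N\le0.2$, so they test the overlaps $0.6\le q\le0.8$. The value $q_{min}=0.74$ found in [2] at $B=0.4$ lies inside this window. If it is the $q_{min}$ defined here, the rate near that field must reach order $L^{3/2}$, and the scaling form of [1] must fail on large lattices.

Two limitations remain. Our $q_{min}$ is defined by taking $T\to0$ before $L\to\infty$, while [2] extrapolates in the opposite order, and we have not shown that the two agree. Also, our constant $c$ is very small at small $B_1$, so the bounds say nothing quantitative for $L\le8$. For larger lattices, the quantity to extrapolate is $L^{-3/2}r$ at several small values of $x$.

[1] J. Houdayer and O. C. Martin, Phys. Rev. Lett. **82**, 4934 (1999), cond-mat/9811419; see also their Reply, cond-mat/9910333.

[2] E. Marinari, G. Parisi and F. Zuliani, *Comment on "Ising Spin Glasses in a Magnetic Field"*, Phys. Rev. Lett. **84**, 1056 (2000).

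[3] F. Krzakala, J. Houdayer, E. Marinari, O. C. Martin and G. Parisi, Phys. Rev. Lett. **87**, 197204 (2001).

[4] A. P. Young and H. G. Katzgraber, Phys. Rev. Lett. **93**, 207203 (2004).

[5] P. Lopatto, arXiv:2604.11921 and arXiv:2610.00127.

[6] *The local overlap law for the Edwards-Anderson model in high dimension*, arXiv:2612.47098.

[7] P. Le Doussal, M. Müller and K. J. Wiese, *Equilibrium avalanches in spin glasses*, arXiv:1110.2011, Eqs. (57), (58) and Sec. IV C.

[8] F. Liers and O. C. Martin, *Magnetic exponents of two-dimensional Ising spin glasses*, arXiv:0704.1626.

[9] C. M. Newman and D. L. Stein, *Critical Droplets and Replica Symmetry Breaking*, arXiv:2410.20610.

[10] H. Kesten, J. Math. Phys. **4**, 960 (1963).

[11] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009).
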